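\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbb I}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Law}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\od}{\mathbin\odot}
\newcommand{\sd}{\mathbin\triangle}
\DeclareMathOperator{\Int}{int}

\title{Exceedance Limit Laws under Unrestricted Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

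\begin{abstract}
We determine the limit laws that can arise when a random vector is
conditioned on a remote set and the same limit is required however that
set diverges. For half-spaces and affine normalisations we prove, in
every dimension, that the only limits are the multivariate generalised
Pareto laws of Balkema and Embrechts, which form a one-parameter family.
This settles the classification problem left open in their theory of
high risk scenarios. No density, moment or symmetry is assumed. We only
exclude atoms at the upper endpoints of linear combinations, and this
restriction cannot be dropped. For orthants whose thresholds diverge at
unrelated rates, the limits are the products of multivariate Lomax laws.
Multiradial regular variation gives products of one-dimensional factors.
\end{abstract}

\section{Introduction}

Let $X$ be a real random variable. By the theorem of Balkema and de Haan
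\cite{BdH} and Pickands \cite{Pi}, a continuous limit law for the scaled
excess $(X-u)/a(u)$ given $X>u$, as $u$ increases to the upper endpoint,
is a generalised Pareto law. Up to scale its survival function is
\begin{equation}
 \overline F_\tau(x)=(1+\tau x)_+^{-1/\tau},\qquad \tau\in\R,
 \label{gpd}
\end{equation}
where $\overline F_0(x)=e^{-x}$. On the line a threshold can diverge in
only one way. For a vector $X$ in $\R^q$ there are many ways, and the
usual theories select one: a scaling curve \cite{RT,LRR} or a fixed
conditioning coordinate \cite{HR}. The resulting families of limits are
infinite dimensional.

Hashorva \cite{Ha} recently introduced multiradial regular variation,
in which no curve is selected. It requires
\begin{equation}
 \Bigl(\prod_{i=1}^q b_i(u_i)\Bigr)\Pp\{u^{-1}\od X\in\cdot\}
 \longrightarrow\nu,\qquad \min_{1\le i\le q}u_i\to\infty,
 \label{mrrv}
\end{equation}
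with regularly varying $b_i$, where $\od$ denotes the componentwise
product. The limit is then homogeneous in each component; see also
\cite{Ha2}. In particular, for a positive vector the conditional limit
above $u$ has independent Pareto components. This rigidity has two
possible sources: the prescribed form of the normalisation, and the
requirement of one limit along all diverging thresholds.

Here we keep only the second requirement and ask for \emph{all} possible
limit laws. We answer the question for the two basic families of
exceedance sets, half-spaces and orthants.

A half-space is the exceedance set of a linear combination of the
components. Requiring one limit for all half-spaces treats all linear
combinations alike and does not refer to coordinates. The limit relation
is
\begin{equation}
 \Law\bigl(\beta_H^{-1}(X)\mid X\in H\bigr)\Longrightarrow\omega,
 \qquad 0<\Pp\{X\in H\}\to0,
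 \label{hrs}
\end{equation}
where $\beta_H$ is an affine map of a fixed half-space onto $H$.
Balkema and Embrechts \cite{BE04,BE} developed their theory of high risk
scenarios from \eqref{hrs}. They found a family of limits
$\omega_\tau$, $\tau\ge-2/(q-1)$, containing a spherical Pareto law for
$\tau>0$, the Gauss-exponential law for $\tau=0$, and laws on a
paraboloid cap for $\tau<0$. They also described large classes of
distributions attracted to these laws. Related conditional limits for
elliptical vectors are given in \cite{Ha06}. Whether the list is complete
was left open in \cite{BE}, and we are not aware of a later solution.

Our main result is that the list is complete in every dimension
(Theorem~\ref{main}). Thus a single parameter survives, as on the line,
and the limit has a rotational symmetry although none is assumed for
$X$. We require only that no linear combination of the components has an
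atom at its upper endpoint. Without this condition further limits occur
(Example~\ref{shield}).

The proof has a local and a global part. The local part shows that
$\omega$ extends to an infinite measure whose affine symmetries act
transitively on an open set of half-spaces (Proposition~\ref{sym}).
The idea of studying such limits through excess measures and their
symmetry groups is due to Balkema and Embrechts; see \cite{BKR} for its
counterpart in exponential families. Symmetry alone leaves many
candidates, among them multihomogeneous measures (Example~\ref{cand}).
The global part uses the compactness of the set of half-spaces with a
given small probability. We take limits at the points of this set where
certain affine quantities are extremal, a device borrowed from affine
differential geometry. For $\tau>0$ this makes the measure-preserving
symmetries orthogonal. For $\tau\le0$ it leads to a Monge--Amp\`ere
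equation, to which a theorem of Calabi \cite{Ca} applies.

For orthants we allow each scale to depend on the whole threshold
vector. The limits are then the products of independent multivariate
Lomax blocks (Theorem~\ref{orth}). Thus the independence obtained from
\eqref{mrrv} is due to the product normalisation, and without it there is
exactly one further form of dependence. This part is elementary. It
leads to a multivariate Go\l\k ab--Schinzel equation, whose block
solutions appear in \cite{BO}. The survival copula of a Lomax block is
the Clayton copula, whose invariance under truncation is well known
\cite{CJ}.

As an application we identify the domain of attraction in \eqref{hrs}
for $\tau>0$. We do not characterise the domains for $\tau\le0$.

The paper is organised as follows. Section~\ref{prel} fixes the notation
and lists the limit laws. Section~\ref{res} states the results, and
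Section~\ref{appl} gives consequences for sample clouds, heavy tails and
random fields. The proofs are in Section~\ref{proofs}. They use two
continuity lemmas proved in Appendix~\ref{tech}.

\section{Notation and preliminaries}
\label{prel}

\subsection{Half-spaces and normalisations}

Let $q\ge2$ and $h=q-1$. We write points of $\R^q$ as
$(z,v)\in\R^h\times\R$ and also regard $v$ as a linear function. Let
$\HH\cong S^{q-1}\times\R$ be the manifold of closed half-spaces and put
$H_0=\{v\ge0\}$. The \emph{direction} of a half-space is its inner unit
normal. The group $\A$ of invertible affine maps acts transitively on
$\HH$. The linear part of an affine map or function $\varphi$ is denoted
by $\bar\varphi$.

For a measure $\eta$ we write $\gamma_\#\eta$ for its image under
$\gamma$, $\1_J\eta$ for its restriction to $J$, and
$\eta^J=\1_J\eta/\eta(J)$. Weak convergence of finite measures is denoted
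by $\Longrightarrow$. A measure is \emph{non-degenerate} if it is not
carried by an affine hyperplane. With
$\|\eta-\eta'\|=\sup_B|\eta(B)-\eta'(B)|$ we have
\begin{equation}
 \|\eta^J-\eta^{J'}\|\le\eta(J\sd J')/\eta(J).
 \label{tv}
\end{equation}

Let $\pi$ be the law of $X$ and let $\omega$ be a non-degenerate
probability measure on $H_0$.

\begin{definition}
The law $\pi$ is \emph{regular} if $\pi(H)>0$ implies $\pi(\Int H)>0$
for all $H\in\HH$. A sequence $(\beta_n)$ in $\A$ is \emph{admissible}
if $0<\pi(\beta_nH_0)\to0$ and the measures
\begin{equation}
 \mu_n=\frac{(\beta_n^{-1})_\#\pi}{\pi(\beta_nH_0)}
 \label{mun}
\end{equation}
satisfy $\1_{H_0}\mu_n\Longrightarrow\omega$. We call $\omega$ a
\emph{high risk limit} of $\pi$ if every sequence $(H_n)$ in $\HH$ with
$0<\pi(H_n)\to0$ has the form $H_n=\beta_nH_0$ with $(\beta_n)$
admissible.
\end{definition}

Regularity says that every direction has half-spaces of arbitrarily
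small positive mass. It holds whenever $\pi$ vanishes on hyperplanes.
Two laws on $H_0$ are of the same \emph{type} if one is the image of the
other under some $\gamma\in\A$ with $\gamma H_0=H_0$. Only the type of a
high risk limit matters.

\subsection{The limit laws}

Following \cite{BE}, define
\begin{equation}
 \nu_\tau(dz,dv)=C_\tau\,dz\,dv\times
 \begin{cases}
 \bigl((1+\tau v)^2+\tau|z|^2\bigr)^{-1/(2\tau)-q/2},&\tau>0,\\[2pt]
 e^{-v-|z|^2/2},&\tau=0,\\[2pt]
 \bigl(1+\tau(v+|z|^2/2)\bigr)_+^{-1/\tau-h/2-1},&-2/h<\tau<0,
 \end{cases}
 \label{nutau}
\end{equation}
where the last density is zero outside the region
$1+\tau(v+|z|^2/2)>0$. For $\tau=-2/h$ let $\nu_\tau$ be the measure
$C_\tau\,dz$ on the paraboloid $v+|z|^2/2=h/2$. The constants are fixed
by $\nu_\tau(H_0)=1$. The \emph{multivariate generalised Pareto laws}
are $\omega_\tau=\1_{H_0}\nu_\tau$. Under $\omega_\tau$ the height $v$
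has survival function \eqref{gpd}.

\subsection{Two classical results}

\emph{Convergence of types} \cite{Bi}. Let $\eta_n$ be probability
measures and $\gamma_n\in\A$. If $\eta_n\Longrightarrow\eta$ and
$(\gamma_n)_\#\eta_n\Longrightarrow\eta'$, where $\eta$ and $\eta'$ are
non-degenerate, then $(\gamma_n)$ is relatively compact in $\A$ and each
limit point maps $\eta$ to $\eta'$.

In particular, the affine maps preserving $\omega$ form a compact group.
So does
\[
 K=\{k\in\A:kH_0=H_0,\ k_\#\omega=\omega\}.
\]
By compactness, $v\circ k=v$ and $|\det\bar k|=1$ for $k\in K$.

\emph{Calabi's theorem} \cite{Ca}. Let $f$ be smooth on a connected open
set $\Omega\subset\R^h$, with positive definite Hessian of constant
determinant. If the Riemannian metric $D^2f$ is complete on $\Omega$,
then $f$ is a quadratic polynomial.

\section{Main Results}
\label{res}

We begin with the classification for half-spaces. We then state the
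symmetry property on which it rests, and finally turn to orthants.

\subsection{Half-spaces}

\begin{theorem}
\label{main}
Let $q\ge2$ and let $\pi$ be a regular law on $\R^q$ with a high risk
limit $\omega$. Then $\omega$ is of the type of $\omega_\tau$ for a
unique $\tau\ge-2/(q-1)$. If $\omega=\omega_\tau$, then every admissible
sequence satisfies
\begin{equation}
 \1_J\mu_n\Longrightarrow\1_J\nu_\tau
 \qquad\text{for all }J\in\HH\text{ with }0<\nu_\tau(J)<\infty.
 \label{ext}
\end{equation}
Conversely, each $\omega_\tau$ is a high risk limit of a regular law.
\end{theorem}

The converse is known \cite{BE}. The next example shows that regularity
is needed.

\begin{example}
\label{shield}
Let $\pi$ spread mass $1/3$ uniformly over $[0,1]^2$ and put mass $1/3$
at each of $(6,-1)$ and $(-1,6)$. The square lies in the triangle
spanned by the origin and the two atoms. A half-plane with mass in
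$(0,1/3)$ meets this triangle and avoids the atoms, so it contains the
origin. It therefore has the form $\{\xi_1x_1+\xi_2x_2\le t\}$ with
$\xi_1,\xi_2>0$ and $1/6<\xi_1/\xi_2<6$. If its mass is small, it cuts a
triangle from the square. Hence the uniform law on a triangle is a high
risk limit of $\pi$.
\end{example}

\subsection{Affine symmetries}

\begin{proposition}
\label{sym}
Let $\pi$ be regular with a high risk limit $\omega$. There are a
connected Lie subgroup $G$ of $\A$ and a homomorphism
$\chi:G\to(0,\infty)$, depending only on $\omega$, such that
$\U=GH_0$ is open in $\HH$ and the following holds. For each admissible
$(\beta_n)$ and each $g\in G$, the sequence $(\beta_ng)$ is admissible
and
\[
 \pi(\beta_ngH_0)/\pi(\beta_nH_0)\longrightarrow\chi(g).
\]
Moreover, there is a Radon measure $\nu$ on the open set
$\bigcup_{J\in\U}J$ such that $\1_J\mu_n\Longrightarrow\1_J\nu$ for
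$J\in\U$, and
\begin{equation}
 \1_{gH_0}\nu=\chi(g)\,g_\#\omega,\qquad \nu(gB)=\chi(g)\nu(B)
 \label{semi}
\end{equation}
for all $g\in G$ and Borel sets $B$.
\end{proposition}

Many measures other than $\nu_\tau$ have such a symmetry group.

\begin{example}
\label{cand}
The multihomogeneous measure $\prod_{i=1}^q|x_i|^{a_i-1}dx$ on
$(-\infty,0)^q$, where $a_i>0$, is multiplied by a constant under each
positive diagonal map. These maps act transitively on the half-spaces
that cut a simplex from the orthant. Similarly, let $\lambda>(q+1)/2$ and
consider the density $(v+|z|^2)^{-\lambda}$ on $\{v+|z|^2>0\}$. It gives
the same conditional law, up to an affine map, on every closed half-space
contained in this region. By Theorem~\ref{main}, neither measure yields a
high risk limit of a regular law.
\end{example}

\subsection{Orthants}

Inequalities between vectors are componentwise, and $u\to\infty$ means
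$\min_iu_i\to\infty$.

\begin{theorem}
\label{orth}
Suppose that $\Pp\{X>u\}>0$ for all $u\in\R^q$ and that, for some
$a(u)\in(0,\infty)^q$,
\begin{equation}
 \Law\bigl(a(u)^{-1}\od(X-u)\mid X>u\bigr)\Longrightarrow\Law(W),
 \qquad u\to\infty,
 \label{orthlim}
\end{equation}
where each $W_i$ is strictly positive and non-constant. Then there are a
partition $\mathcal P$ of $\{1,\ldots,q\}$ and numbers $\tau_B\ge0$,
$B\in\mathcal P$, such that, after multiplying the $W_i$ by positive
constants,
\begin{equation}
 \Pp\{W>x\}=\prod_{B\in\mathcal P}
 \overline F_{\tau_B}\Bigl(\sum_{i\in B}x_i\Bigr),\qquad x\ge0.
 \label{lomax}
\end{equation}
Every law \eqref{lomax} occurs as a limit in \eqref{orthlim}.
\end{theorem}

If a positive vector satisfies \eqref{mrrv} and $b_i$ has index
$\alpha_i>0$, then \eqref{orthlim} holds with $a_i(u)=u_i/\alpha_i$,
one-element blocks and $\tau_{\{i\}}=1/\alpha_i$. A block with
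$\tau_B>0$ is a vector of independent exponential variables divided by a
common gamma variable.

\section{Applications and examples}
\label{appl}

\subsection{Sample clouds and heavy tails}

The standard Poisson limit theorem for triangular arrays turns
\eqref{ext} into a statement about the edge of a large sample.

\begin{corollary}
Let $X^{(1)},X^{(2)},\ldots$ be independent with a regular law $\pi$ that
has a high risk limit. There is $\tau\ge-2/h$ with the following
property. Whenever $n\pi(H_n)\to1$, there are $\beta_n\in\A$ with
$\beta_nH_0=H_n$ such that
$\sum_{j\le n}\delta_{\beta_n^{-1}(X^{(j)})}$ converges in law to a
Poisson process with intensity $\nu_\tau$ on each half-space of finite
positive $\nu_\tau$-mass.
\end{corollary}

For heavy tails, \eqref{hrs} is equivalent to regular variation under
matrix normalisation, in the sense of \cite{MS}, with a spherical limit.

\begin{corollary}
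\label{heavy}
A regular law $\pi$ has the high risk limit $\omega_\tau$, $\tau>0$, if
and only if there are invertible matrices $A_n$ such that
\begin{equation}
 n\,\Pp\{A_n^{-1}X\in dx\}\longrightarrow|x|^{-q-1/\tau}dx
 \label{oprv}
\end{equation}
weakly outside each ball centred at the origin.
\end{corollary}

\subsection{Random fields}

\begin{corollary}
Let $(X(t))_{t\in\mathsf T}$ be a real random field with an infinite
index set. Suppose that each finite-dimensional law of dimension at
least two is regular and has a high risk limit. Then all these limits
have the same parameter $\tau$, and $\tau\ge0$.
\end{corollary}

Indeed, $\tau$ is determined by the tail of any single coordinate, and
$\tau\ge-2/(q-1)$ for all $q$. Under $\omega_\tau$ with $\tau\ge0$, the
vector $z/(1+\tau v)$ is independent of $v$. It is Gaussian for $\tau=0$
and Student with $1+1/\tau$ degrees of freedom for $\tau>0$. These are
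therefore the only conditional shapes that such a field can have.

\begin{example}
A vector with independent Pareto components satisfies \eqref{mrrv}.
Conditioning on $\{X_1\ge t\}$ gives a non-degenerate limit whose support
is an orthant. No $\omega_\tau$ has such a support, so this vector has no
high risk limit.
\end{example}

\section{Proofs}
\label{proofs}

The constant $\delta_0$ and the compact set $\mathcal K\subset\A$ below
are those of Lemma~\ref{types}. Note that subsequences of admissible
sequences are admissible.

\begin{proof}[Proof of Proposition~\ref{sym}]
\emph{Step 1: limits near $H_0$.}
There is an open neighbourhood $\U_0$ of $H_0$ such that
\[
 \limsup_{n\to\infty}\ \sup_{J\in\U_0}\mu_n(J\sd H_0)<\delta_0
\]
for every admissible sequence. Otherwise a diagonal choice would give an
admissible sequence contradicting Lemma~\ref{cont}(iii).

Fix an admissible $(\beta_n)$. For $J\in\U_0$ choose an admissible
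$(\beta_n^J)$ with $\beta_n^JH_0=\beta_nJ$. By Lemma~\ref{types},
$\beta_n^{-1}\beta_n^J\in\mathcal K$ for large $n$. Hence $(\1_J\mu_n)$
is relatively compact, and its limit points have the form
$m\gamma_\#\omega$ with $m>0$ and $\gamma H_0=J$. Applying
Lemma~\ref{cont}(iii) to $(\beta_n^J)$ gives
\[
 \lim_{J'\to J}\limsup_{n\to\infty}\mu_n(J'\sd J)=0.
\]
By extraction on a countable dense subset of $\U_0$, every subsequence
therefore has a further subsequence along which
\begin{equation}
 \1_J\mu_n\Longrightarrow m(J)(\gamma_J)_\#\omega,\qquad
 \gamma_JH_0=J,\qquad J\in\U_0,
 \label{sub}
\end{equation}
and the limit is weakly continuous in $J$. By convergence of types, $m$
and $J\mapsto\gamma_JK\in\A/K$ are continuous. The limits for $J$ and
$J'$ agree on $\Int J\cap\Int J'$. We shall show that they do not depend
on the subsequence.

\emph{Step 2: a Lie algebra determined by $\omega$.}
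Identify the Lie algebra $\mathfrak a$ of $\A$ with the affine vector
fields $Y$. Write $e^{tY}$ for the flow and $Yf$ for the derivative of
$f$ along $Y$. Let $\g$ consist of those $Y$ for which there is
$c(Y)\in\R$ with
\[
 \omega(Yf)=c(Y)\,\omega(f),\qquad f\in C_c^\infty(\Int H_0).
\]
By Lemma~\ref{cont}(i), $\omega(\Int H_0)=1$, so $c$ is well defined and
linear. Clearly $\g$ is a Lie algebra, and $c$ vanishes on brackets.
Further, $\g$ is invariant under $K$ and contains its Lie algebra
$\mathfrak k$.

Let $P:\mathfrak a\to T_{H_0}\HH$ be the differential of
$\gamma\mapsto\gamma H_0$. In coordinates, $PY$ is the restriction of the
affine function $Yv$ to $\partial H_0$. Suppose that $Y\in\g$ and $PY=0$.
The flow then preserves $\Int H_0$, so
$\omega(f\circ e^{tY})=e^{tc(Y)}\omega(f)$ for all test functions.
Comparing total masses gives $c(Y)=0$ and $Y\in\mathfrak k$. Thus the
kernel of $P$ on $\g$ is $\mathfrak k$.

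\emph{Step 3: differentiation.}
The argument follows the usual proof of the closed subgroup theorem.
Choose a linear complement $\mathfrak p$ of $\mathfrak k$ in
$\mathfrak a$. Fix $J\in\U_0$ and let $J'\to J$, $J'\ne J$. By continuity,
$\gamma_J^{-1}\gamma_{J'}K=e^YK$ with $0\ne Y\in\mathfrak p$ and $Y\to0$.
Fix $f\in C_c^\infty(\Int H_0)$. For $J'$ close to $J$, the agreement of
the limits in \eqref{sub} gives
\begin{equation}
 \frac{m(J)}{m(J')}\,\omega(f)=\omega(f\circ e^Y)
 =\omega(f)+\omega(Yf)+O(|Y|^2).
 \label{taylor}
\end{equation}
Comparing with a fixed $f_0$ such that $\omega(f_0)=1$, we obtain
$\omega(Yf)=\omega(Yf_0)\omega(f)+O(|Y|^2)$. Every limit point of
$Y/|Y|$ therefore lies in $\g\cap\mathfrak p$, a space on which $P$ is
injective.

In a chart of $\HH$ centred at $H_0$, the point
$\zeta=\gamma_J^{-1}J'=e^YH_0$ equals $PY+O(|Y|^2)$. It follows that
$|\zeta|\asymp|Y|$ and that $\zeta$ is within $o(|\zeta|)$ of
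$P(\g\cap\mathfrak p)$. Since $\zeta$ ranges over a punctured
neighbourhood of zero, $P$ maps $\g\cap\mathfrak p$ bijectively onto
$T_{H_0}\HH$. With $P^{-1}$ denoting the inverse of this restriction,
\begin{equation}
 Y=P^{-1}\zeta+o(|\zeta|),\qquad
 \log\frac{m(J')}{m(J)}=-c(P^{-1}\zeta)+o(|\zeta|),
 \label{deriv}
\end{equation}
where the second relation follows from \eqref{taylor}.

\emph{Step 4: integration.}
The left translates of $\g/\mathfrak k$ form a smooth distribution on
$\A/K$. By Steps 2 and 3 it is complementary to the fibres of the map
$\A/K\to\HH$, $\gamma K\mapsto\gamma H_0$. By uniqueness for ordinary
differential equations, a smooth curve in $\HH$ has at most one
differentiable lift that is tangent to this distribution and starts at a
given point.

Let $Y\in\g$ be so small that $J_t=e^{tY}H_0\in\U_0$ for $0\le t\le1$.
Both $e^{tY}K$ and, by \eqref{deriv}, $\gamma_{J_t}K$ are such lifts of
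$(J_t)$ starting at $K$. Hence they coincide, and \eqref{deriv} gives
$m(J_t)=e^{-tc(Y)}$. These values do not depend on the subsequence.
Therefore $(\beta_ne^Y)$ is admissible, and its mass ratio tends to
$e^{-c(Y)}$.

This holds for all admissible sequences, so it can be iterated. The
small exponentials generate the connected Lie subgroup $G$ with Lie
algebra $\g$. We obtain the first assertion, with
$\chi(e^Y)=e^{-c(Y)}$. The orbit $\U$ is open because $P(\g)$ is the whole
tangent space.

Finally, we have shown that
$\1_{gH_0}\mu_n\Longrightarrow\chi(g)g_\#\omega$ for $g\in G$. Each
member of $\U$ lies in the interior of another, so $\mu_n$ converges
vaguely to a measure $\nu$ on their union. The limiting mass is
continuous on $\U$, whence $\nu(\partial J)=0$ for $J\in\U$. This gives
\eqref{semi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the notation of the preceding proof. We may change the
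coordinates of the limit by any affine map that preserves $H_0$.

\emph{Step 1: the parameter $\tau$.}
Choose $V\in\g$ such that $PV$ is a positive constant. Then $Vv$ is an
affine function of $v$, and the flow of $V$ moves $H_0$ upwards through
parallel half-spaces. Hence $c(V)\ge0$. If $c(V)=0$, then for $t>0$ the
probability measure $(e^{tV})_\#\omega$ is a restriction of $\omega$ by
\eqref{semi}, and so equals $\omega$. This is impossible, since the
symmetries of $\omega$ form a compact group while the flow acts on $v$ by
a non-trivial one-parameter affine group.

After rescaling $V$ and $v$ we thus have $c(V)=1$ and $Vv=1+\tau v$ for
some $\tau\in\R$. Let $G_1$ be the connected subgroup with Lie algebra
$\g_1=\ker c$. It is normal in $G$, $\chi=1$ on $G_1$, and
$G=G_1\exp(\R V)$. Put $v_g=v\circ g^{-1}$ for $g\in G$. By \eqref{semi},
\begin{equation}
 \{v_g\ge x\}\in\U,\qquad \nu\{v_g\ge x\}=\overline F_\tau(x),
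 \qquad g\in G_1,\quad 1+\tau x>0.
 \label{marg}
\end{equation}
In particular $\tau$ is determined by the type of $\omega$. As $P$ is
onto and $V$ does not change the direction of $H_0$, we also have:
\begin{itemize}
\item[(S)] the directions of $gH_0$, $g\in G_1$, fill a neighbourhood of
the direction of $H_0$, and the linear parts of $v$ and of $Yv$,
$Y\in\g_1$, span the dual of $\R^q$.
\end{itemize}
In particular the functionals $\bar v_g$, $g\in G_1$, span the dual of
$\R^q$.

\emph{Step 2: half-spaces of equal mass.}
For $n\ge1$ let
\[
 \Q_n=\{H\in\HH:\pi(\Int H)\le2^{-n}\le\pi(H)\}.
\]
This set is compact and contains a half-space in every direction. By
Lemma~\ref{cont}(ii), $2^n\pi(H)\to1$ and $\pi(\partial H)/\pi(H)\to0$
uniformly on $\Q_n$. For $H\in\Q_n$ choose $\beta_H\in\A$ with
$\beta_HH_0=H$ which minimises, up to $1/n$, the Prokhorov distance from
$(\beta_H^{-1})_\#\pi^H$ to $\omega$. These distances tend to zero
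uniformly on $\Q_n$, since they do so along every sequence. Put
$v_H=v\circ\beta_H^{-1}$.

For each large $n$ the set $\{\beta_H:H\in\Q_n\}$ is relatively compact
in $\A$. Indeed, if $H_k\to H$ in $\Q_n$, then
$\limsup_k\pi(H_k\sd H)\le\pi(\partial H)<\delta_0\pi(H)$. By \eqref{tv}
and Lemma~\ref{types}, $\beta_H^{-1}\beta_{H_k}\in\mathcal K$ for large
$k$. All suprema over $\Q_n$ taken below are therefore finite.

Now let $H_n\in\Q_n$ and $\beta_n=\beta_{H_n}$. Let $g\in G$ satisfy
$\chi(g)=2^{-j}$ with $j\in\{0,1\}$, and let $H_n'\in\Q_{n+j}$ have the
direction of $\beta_ngH_0$. We claim that
\begin{equation}
 v_{H_n'}=a_n\,v_g\circ\beta_n^{-1}+b_n,\quad a_n\to1,\quad b_n\to0,
 \qquad
 \frac{|\det\bar\beta_{H_n'}|}{|\det\bar\beta_n|}\to|\det\bar g|.
 \label{transfer}
\end{equation}
The sequence $(\beta_ng)$ is admissible and
$\pi(\beta_ngH_0)\sim\pi(H_n')$. Thus
$(\beta_ng)^{-1}H_n'=\{v\ge x_n\}$, and $x_n\to0$ by \eqref{marg}. By
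Lemma~\ref{cont}(iv), the maps $(\beta_ng)^{-1}\beta_{H_n'}$ are
relatively compact with limit points in $K$. Since they send $H_0$ to
parallel half-spaces, \eqref{transfer} follows.

Below, a \emph{near maximiser} of a function on $\Q_n$ with positive
supremum is a point where the supremum is attained up to a factor
$1+1/n$. Near minimisers of positive functions are defined likewise.

\emph{Step 3: the case $\tau>0$.}
We first show that $G$ has a fixed point. Apply \eqref{transfer} with
$g=e^{V\log2}$, for which $1+\tau v_g=2^{-\tau}(1+\tau v)$. As the
sequences in \eqref{transfer} are arbitrary, the numbers
$M_n=\sup_{H\in\Q_n}|1+\tau v_H(0)|$ satisfy
\[
 M_{n+1}\le(2^{-\tau}+o(1))M_n+o(1).
\]
Hence $M_n\to0$. For any $H_n\in\Q_n$, \eqref{transfer} now gives
$v_g(\beta_n^{-1}(0))\to-1/\tau$ for every $g\in G_1$. By (S),
\begin{equation}
 \beta_n^{-1}(0)\longrightarrow o,
 \label{centre}
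\end{equation}
where $o$ is the unique point with $v_g(o)=-1/\tau$ for all $g\in G_1$.
This property is preserved by $G_1$. It is also preserved by $e^{tV}$,
which normalises $G_1$ and leaves the hyperplane $v=-1/\tau$ invariant.
Thus $G$ fixes $o$.

Next we find a vector with a bounded orbit. Fix $0\ne e\in\R^q$, let
$H_n$ be a near maximiser of $|\bar v_H(e)|$ on $\Q_n$, and put
$w_n=\bar\beta_n^{-1}e/\bar v_{H_n}(e)$. Then $v(w_n)=1$, and
\eqref{transfer} gives $\limsup_n|\bar v_g(w_n)|\le1$ for $g\in G_1$. By
(S), $(w_n)$ is bounded. A limit point $w$ satisfies $v(w)=1$ and
$|\bar v_{g'}(\bar g w)|\le1$ for all $g,g'\in G_1$. So the orbit of $w$
is bounded, again by (S). On its linear span $E$, the linear parts of
$G_1$ form a bounded group and hence preserve a Euclidean norm.

Take $o$ as the origin. Then $G$ acts linearly, $\ell_0=1+\tau v$ is
linear, and $H_0=\{\ell_0\ge1\}$. Identify a half-space $\{\ell\ge1\}$
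with $\ell$. By \eqref{marg}, $\U$ is the cone of all
$r\,\ell_0\circ g^{-1}$ with $r>0$ and $g\in G_1$, and such a half-space
has mass $r^{1/\tau}$. Let $N(\ell)$ be the norm of the restriction of
$\ell$ to $E$. It is $G_1$-invariant, and $N(\ell_0)>0$ since $v(w)=1$.
Scaling the norm so that $N(\ell_0)=1$, we get
\begin{equation}
 \nu\{\ell\ge1\}=N(\ell)^{1/\tau},\qquad\ell\in\U.
 \label{norm}
\end{equation}

We claim that $E=\R^q$. Otherwise take $\ell'\ne0$ vanishing on $E$ and
put $J_s=\{\ell_0+s\ell'\ge1\}$. The set of $s$ with $J_s\in\U$ is open.
Suppose that it contains $[0,s_*)$ with $0<s_*<\infty$. For $0\le s<s_*$ we
have $\nu(J_s)=1$ by \eqref{norm}, so $\1_{J_s}\nu=(g_s)_\#\omega$ for
some $g_s\in G$ with $g_sH_0=J_s$. For each point $x$, the indicator
$\1_{J_s}(x)$ is monotone in $s$. Therefore
\[
 \nu(J_s\sd J_{s'})=\nu(J_{s'}\sd J_0)-\nu(J_s\sd J_0),
 \qquad 0\le s<s'<s_*.
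\]
The function $\nu(J_s\sd J_0)$ is increasing and at most $2$, so the left
side tends to zero as $s,s'\uparrow s_*$. By Lemma~\ref{types}, $g_s$
stays in a compact subset of $\A$ as $s\uparrow s_*$. Then
$g_s^{-1}J_{s_*}\to H_0$, and since $\U$ is open and $G$-invariant,
$J_{s_*}\in\U$. The same argument applies to negative $s$. Thus
$J_s\in\U$ for all real $s$, and
\[
 \nu\{r(\ell_0+s\ell')\ge1\}=r^{1/\tau},\qquad r>0,\quad s\in\R.
\]
Letting $s\to\pm\infty$ and using Fatou's lemma gives
$\nu\{\pm\ell'>0\}\le r^{1/\tau}$. Letting $r\downarrow0$ shows that
$\omega$ is carried by $\{\ell'=0\}$, a contradiction.

So $G_1$ is a group of orthogonal maps of $\R^q$. By (S), the orbit of
$\ell_0$ is open in the unit sphere. An open orbit of a group of
isometries is also closed, and the sphere is connected. Hence $G_1$ is
transitive on the sphere, and $\U$ consists of all half-spaces that avoid
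$o$. The $G_1$-invariant measure $\nu$ is then rotation invariant. By
\eqref{semi} and \eqref{norm}, $e^{tV}$ is a similarity with ratio
$e^{\tau t}$ which multiplies $\nu$-masses by $e^{-t}$. It follows that
$\nu=C|x|^{-q-1/\tau}dx$. In suitable coordinates preserving $v$ this is
$\nu_\tau$.

\emph{Step 4: two constraints on $G_1$ for $\tau\le0$.}
First let $H_n$ be a near maximiser of $|\det\bar\beta_H|$ on $\Q_n$. By
\eqref{transfer}, $|\det\bar g|\le1$ on the group $G_1$. Thus
\begin{equation}
 |\det\bar g|=1,\qquad g\in G_1.
 \label{unimod}
\end{equation}

Next let $o$ be an interior point of the convex hull of the support of
$\pi$, which is non-degenerate because $\omega$ is. By compactness of the
set of directions, the half-spaces containing $o$ have mass bounded away
from zero. Let $y_H=-v_H(o)$ be the normalised depth of $o$ below $H$.
Then
\begin{equation}
 \inf_{H\in\Q_n}y_H\longrightarrow\infty.
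 \label{deep}
\end{equation}
Indeed, if $y_{H_n}\le M$ along a subsequence, where $M>0$, then
$o\in\beta_n\{v\ge-M\}$. Since $\tau\le0$, \eqref{marg} shows that these
half-spaces have mass $O(2^{-n})$, which is impossible.

For $H_n\in\Q_n$ put $w_n=-\beta_n^{-1}(o)/y_{H_n}$. Then $v(w_n)=1$, and
\eqref{transfer} and \eqref{deep} give
\[
 y_{H_n'}/y_{H_n}=a_n\bar v_g(w_n)+o(1),\qquad g\in G_1.
\]
If $H_n$ is a near maximiser of $y_H$, then
$\limsup_n\bar v_g(w_n)\le1$. If it is a near minimiser, then
$\liminf_n\bar v_g(w_n)\ge1$. In both cases $(w_n)$ is bounded. Otherwise
a limit point of $w_n/|w_n|$ would be a nonzero vector on which $v$
vanishes and all $\bar v_g$ have the same weak sign, contrary to (S).

Passing to limit points in the two cases, we obtain vectors $e^+$ and
$e^-$ with
\[
 v(e^+)=v(e^-)=1,\qquad
 \bar v_g(e^+)\le1\le\bar v_g(e^-),\qquad g\in G_1.
\]
Both functions $g\mapsto\bar v_g(e^\pm)$ have an extremum at the
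identity. So the linear part of $Yv$ vanishes at $e^+$ and at $e^-$ for
every $Y\in\g_1$. By (S), $e^+=e^-=:e$, and hence $\bar v_g(e)=1$ for all
$g\in G_1$. By (S) this property characterises $e$, so
\begin{equation}
 \bar ge=e,\qquad g\in G_1.
 \label{fixe}
\end{equation}

\emph{Step 5: the Monge--Amp\`ere equation for $\tau\le0$.}
After a shear we may assume that $e=(0,1)$. By \eqref{unimod} and
\eqref{fixe}, each $g\in G_1$ satisfies
\[
 g^{-1}(z,v)=(Az+b,\ v+\xi_g\cdot z+c_g),\qquad|\det A|=1,
\]
where $A$ and $b$ depend on $g$. By \eqref{marg}, the constant $c_g$ is
determined by $\xi_g$. Write $c_g=-f(\xi_g)$ and
$\Omega=\{\xi_g:g\in G_1\}$. The identity $v_{gg'}=v_{g'}\circ g^{-1}$
shows that $G_1$ acts transitively on $\Omega$ by
$\xi\mapsto A^{\mathsf T}\xi+\xi_g$, and that
\begin{equation}
 f(A^{\mathsf T}\xi+\xi_g)=f(\xi)-b\cdot\xi+f(\xi_g),\qquad\xi\in\Omega.
 \label{cocycle}
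\end{equation}
The set $\Omega$ is connected, and it is open by (S). The map
$g\mapsto\xi_g$ is a submersion, so $f$ is smooth. Also $f(0)=0$.

We check that $D^2f(0)$ is positive definite. By \eqref{marg}, near
$(0,0)$ we have
\[
 \Psi(\xi,t):=\int(v+\xi\cdot z-t)_+^2\,d\nu=\psi(t-f(\xi)),\qquad
 \psi(x)=2\int_x^\infty(y-x)\overline F_\tau(y)\,dy.
\]
Here $\psi$ is finite and smooth near zero, and $\psi'(0)<0$. Choose a
compact $B\subset\Int H_0$ such that $\1_B\omega$ is non-degenerate. The
integral over the complement of $B$ is convex in $(\xi,t)$. Near $(0,0)$
the integral over $B$ is a quadratic polynomial with positive definite
Hessian. So $D^2\Psi(0,0)$ is positive definite. Its value at the vector
$(\zeta,\nabla f(0)\cdot\zeta)$ is $-\psi'(0)D^2f(0)[\zeta,\zeta]$, which
proves the claim.

By \eqref{cocycle}, $D^2f$ is a $G_1$-invariant Riemannian metric on
$\Omega$. It is complete because the action is transitive, and
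$\det D^2f$ is constant because $|\det A|=1$. Calabi's theorem shows that
$f$ is quadratic. The metric is then constant, and completeness forces
$\Omega=\R^h$. After an affine change of $z$ we have $f(\xi)=|\xi|^2/2$.

Now \eqref{cocycle} says that $A$ is orthogonal and $b=-A\xi_g$. Thus
$G_1$ preserves $p=v+|z|^2/2$ and acts on $z$ by a transitive group of
isometries. A Radon measure on $\R^h$ invariant under such a group is a
multiple of Lebesgue measure. By \eqref{marg}, $\nu$ is a Radon measure
on all of $\R^q$. In the coordinates $(z,p)$ it therefore equals
$dz\otimes\sigma(dp)$ for some measure $\sigma$, and \eqref{marg} becomes
\begin{equation}
 \int(p-x)_+^{h/2}\,\sigma(dp)=C\,\overline F_\tau(x),\qquad x\in\R.
 \label{abel}
\end{equation}
Here and below $C$ denotes positive constants.

If $\tau=0$, integrate \eqref{abel} against $(x-y)_+^{h/2}dx$ to get
$\int(p-y)_+^{h+1}\sigma(dp)=Ce^{-y}$. Differentiating $h+2$ times gives
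$\sigma(dp)=Ce^{-p}dp$.

If $\tau<0$, put $x_*=-1/\tau$. By \eqref{abel}, $\sigma$ is carried by
$(-\infty,x_*]$. Integrating \eqref{abel} against $e^{\lambda x}dx$ gives
\[
 \int e^{-\lambda(x_*-p)}\sigma(dp)=C\lambda^{h/2-x_*},\qquad\lambda>0.
\]
The left side is non-increasing in $\lambda$, so $x_*\ge h/2$, that is,
$\tau\ge-2/h$. If $x_*=h/2$, then $\sigma$ is a point mass at $x_*$.
Otherwise it has density $C(x_*-p)^{x_*-h/2-1}$ on $(-\infty,x_*)$.

In all cases $\nu=\nu_\tau$, and $\U$ consists of the half-spaces
$\{v+\xi\cdot z\ge t\}$ of positive mass. Here, as in Step 3, $\U$ is
exactly the set of half-spaces with finite positive $\nu_\tau$-mass. Since
$\nu$ and $\U$ depend only on $\omega$, \eqref{ext} follows from
Proposition~\ref{sym}.

\emph{Step 6: existence.}
We recall the spherical examples of \cite{BE}. By rotation invariance it
suffices to consider $H=\{x_q\ge t\}$. For $\tau>0$ take a density
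proportional to $(1+|x|^2)^{-(q+1/\tau)/2}$ and
$\beta_H(z,v)=t(\sqrt\tau z,1+\tau v)$. For $\tau=0$ take the standard
Gaussian law and $\beta_H(z,v)=(z,t+v/t)$. For $-2/h<\tau<0$ take a density
proportional to $(1-|x|^2)^{-1/\tau-h/2-1}$ on the unit ball, and for
$\tau=-2/h$ the uniform law on the unit sphere. In these two cases use
$\beta_H(z,v)=(\sqrt s\,z,t+sv)$ with $s=|\tau|(1-t)$. Direct substitution
gives the limit $\omega_\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{heavy}]
Suppose that $\omega_\tau$ is a high risk limit, and take $H_n\in\Q_n$.
The complement of a ball centred at $o$ is covered by finitely many
half-spaces that avoid $o$. By \eqref{ext} and \eqref{centre}, the
measures $2^n(\bar\beta_n^{-1})_\#\pi$ therefore converge weakly outside
every ball centred at the origin. After a fixed linear change of
variables the limit is that of \eqref{oprv}. This proves \eqref{oprv}
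along the powers of two. For $2^n\le k<2^{n+1}$ take
$A_k=(k2^{-n})^\tau A_{2^n}$ and use the homogeneity of the limit.

Conversely, assume \eqref{oprv} and let $0<\pi(H_k)\to0$. Put
$n_k=\lfloor1/\pi(H_k)\rfloor$ and $J_k=A_{n_k}^{-1}H_k$. The left side of
\eqref{oprv} gives $J_k$ a mass tending to one. The limit measure is
finite outside balls and infinite on half-spaces containing the origin.
Hence the distance from the origin to $J_k$ converges to the number $r$
for which $\{x_q\ge r\}$ has limit mass one. Composing $A_{n_k}$ with a
rotation and a suitable convergent sequence of affine maps gives an
admissible sequence with limit $\omega_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orth}]
Put $S(x)=\Pp\{W>x\}$. Let $x\ge0$ satisfy $S(x)>0$, and suppose first
that $\Pp\{W_i=x_i\}=0$ for all $i$. Apply \eqref{orthlim} at $u$ and at
$u'=u+a(u)\od x$. All limits involved have strictly positive components,
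so $a_i(u')/a_i(u)$ converges to some $b_i(x)\in(0,\infty)$, and
\begin{equation}
 \Law(W-x\mid W>x)=\Law(b(x)\od W).
 \label{stable}
\end{equation}
Approximation from above extends \eqref{stable} to all $x\ge0$ with
$S(x)>0$, and $b(x)$ is unique. Let $g_x(y)=x+b(x)\od y$. Conditioning
twice gives
\begin{equation}
 S(g_x(y))=S(x)S(y),\qquad b(g_x(y))=b(x)\od b(y)
 \label{gs}
\end{equation}
whenever $S(x)S(y)>0$.

Fix $i$ and let $e_i$ be the $i$-th unit vector. Suppose that $W_i$ has an
atom at $t_0$. Then \eqref{stable} at $x=te_i$, $t\uparrow t_0$, forces
$b_i(te_i)\to0$. So $\Pp\{W_i>t_0\}=0$, the conditional mass of the atom
tends to one, and $W_i$ is constant. As this is excluded, $S$ and $b$ are
continuous.

Let $Q_i(T)=\inf\{t:\Pp\{W_i>t\}\le e^{-T}\}$ for $T>0$. By
\eqref{stable},
\[
 Q_i(T+T')=Q_i(T)+b_i(Q_i(T)e_i)\,Q_i(T').
\]
Symmetry in $T$ and $T'$ shows that $(b_i(Q_i(T)e_i)-1)/Q_i(T)$ is
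constant. The equation then reduces to Cauchy's equation for a monotone
function. After rescaling $W_i$ we obtain
$Q_i(T)=(e^{\tau_iT}-1)/\tau_i$, read as $T$ if $\tau_i=0$, and
$b_i(te_i)=1+\tau_it$.

We have $\tau_i\ge0$. Otherwise let $t=Q_i(1)$ and
$u'=u+ta_i(u)e_i$. There is $\theta<1$ such that
$a_i(u')\le\theta a_i(u)$ and $\Pp\{X>u'\}\le\theta\Pp\{X>u\}$ whenever
$\min_ju_j$ is large. Iterating gives a bounded increasing sequence of
thresholds whose exceedance probabilities tend to zero. This contradicts
$\Pp\{X>u\}>0$ for all $u$.

By \eqref{gs}, the maps $\phi_i^T=g_{Q_i(T)e_i}$ form a continuous
one-parameter semigroup. Hence $b_j(Q_i(T)e_i)=e^{\kappa_{ji}T}$ for
constants $\kappa_{ji}$ with $\kappa_{ii}=\tau_i$, and $\phi_i^T$ is the
flow of
\[
 Y_i=\partial_i+\sum_{j=1}^q\kappa_{ji}x_j\partial_j.
\]
The map
$(T_1,\ldots,T_q)\mapsto\phi_1^{T_1}\circ\cdots\circ\phi_q^{T_q}(0)$ is a
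triangular diffeomorphism of $[0,\infty)^q$. By \eqref{gs}, $S$ and $b$
are therefore positive and smooth on $[0,\infty)^q$, with
\begin{equation}
 Y_i\log S=-1,\qquad Y_i\log b_j=\kappa_{ji}.
 \label{pde}
\end{equation}
The bracket $[Y_i,Y_k]=\kappa_{ik}\partial_i-\kappa_{ki}\partial_k$ thus
annihilates $\log S$ and each $\log b_j$. Evaluating at the origin gives
\[
 \kappa_{ik}=\kappa_{ki},\qquad
 \kappa_{ik}(\kappa_{ji}-\kappa_{jk})=0\quad\text{for all }j.
\]
So the matrix $\kappa$ is symmetric, and its columns $i$ and $k$ are equal
whenever $\kappa_{ik}\ne0$. Group together the indices with the same
nonzero column, and let the remaining indices be singletons. Then
$\kappa$ equals a constant $\tau_B\ge0$ on $B\times B$ for each block $B$
and vanishes elsewhere. The right side of \eqref{lomax} solves the first
system in \eqref{pde} and equals one at the origin. Since the flows reach
every point, it equals $S$.

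Conversely, if $X$ has the survival function \eqref{lomax}, then the two
laws in \eqref{orthlim} are equal for all $u\ge0$, with
$a_i(u)=1+\tau_B\sum_{j\in B}u_j$ for $i\in B$.
\end{proof}

\appendix
\section{Technical details}
\label{tech}

Throughout, $\pi$ is regular with a high risk limit $\omega$, and $\mu_n$
is defined by \eqref{mun} from an admissible sequence $(\beta_n)$.

\subsection{Comparison of normalisations}

\begin{lemma}
\label{types}
There are $\delta_0\in(0,1/2)$ and a compact $\mathcal K\subset\A$ with
the following property. If the probability measures $\eta,\eta'$ are
within Prokhorov distance $\delta_0$ of $\omega$, and $\gamma\in\A$
satisfies $\|\eta-\gamma_\#\eta'\|\le\delta_0$, then
$\gamma\in\mathcal K$.

In particular, let $(\beta_n')$ be admissible, put
$\gamma_n=\beta_n^{-1}\beta_n'$, and suppose that
$\limsup_n\mu_n(\gamma_nH_0\sd H_0)<\delta_0$. Then
$\gamma_n\in\mathcal K$ for large $n$, and
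$\mu_n^{\gamma_nH_0}\Longrightarrow\gamma_\#\omega$ along any subsequence
with $\gamma_n\to\gamma$.
\end{lemma}

\begin{proof}
If the first assertion fails, there are $\eta_k'\Longrightarrow\omega$ and
maps $\gamma_k$ leaving every compact subset of $\A$ with
$(\gamma_k)_\#\eta_k'\Longrightarrow\omega$. This contradicts convergence
of types. For the second assertion use \eqref{tv} with
$\eta=\mu_n^{H_0}$ and $\eta'=(\gamma_n^{-1})_\#\mu_n^{\gamma_nH_0}$.
\end{proof}

\subsection{Continuity in the half-space}

A tilted half-space is never contained in $H_0$. The main point of the
next lemma is that a small tilt cannot collect mass from far away.

\begin{lemma}
\label{cont}
\begin{enumerate}
\item[(i)] $\omega(\partial H_0)=0$.
\item[(ii)] If $\pi(H_n)>0$ and $\pi(\Int H_n)\to0$, then $\pi(H_n)\to0$
and $\pi(\partial H_n)/\pi(H_n)\to0$.
\item[(iii)] If $J_n\to H_0$ in $\HH$, then $\mu_n(J_n\sd H_0)\to0$.
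\item[(iv)] If $(\beta_n')$ is admissible and
$\beta_n^{-1}\beta_n'H_0\to H_0$, then $(\beta_n^{-1}\beta_n')$ is
relatively compact and its limit points lie in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t_n\downarrow0$ so slowly that
$\mu_n\{v\ge t_n\}\to\omega\{v>0\}$, which is positive. Choose an
admissible $(\beta_n')$ with $\beta_n'H_0=\beta_n\{v\ge t_n\}$. Then
\[
 v\circ\beta_n^{-1}-t_n=r_n\,v\circ(\beta_n')^{-1}
\]
for some $r_n>0$. Condition on $X\in\beta_n'H_0$. The left side, evaluated
at $X$, converges in law to the law of $v$ under $\omega^{\{v>0\}}$. The
variable $v((\beta_n')^{-1}X)$ converges in law to the law of $v$ under
$\omega$. Neither limit is the point mass at zero, so $(r_n)$ has a limit
point in $(0,\infty)$. The two limits therefore have the same mass at
zero, and that of the first is zero.

(ii) Suppose that $\pi(H_n)\ge c>0$ along a subsequence. By tightness we
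may assume that $H_n\to H\in\HH$. Then $\pi(H)\ge c$ and
$\pi(\Int H)=0$, contrary to regularity. So $\pi(H_n)\to0$, and the
second assertion follows from (i) and the portmanteau theorem.

(iii) Suppose that $\mu_n(J_n\sd H_0)>\delta$ along a subsequence, where
$0<\delta<\delta_0$. Write $J_n=\{\varphi_n\ge0\}$ with affine functions
$\varphi_n\to v$, and put
\[
 J_n(s)=\{(1-s)v+s\varphi_n\ge0\},\qquad
 D_n(s)=\mu_n(J_n(s)\sd H_0),\qquad0\le s\le1.
\]
The function $D_n$ is non-decreasing, and its one-sided limits at $s$
differ from $D_n(s)$ by at most $\mu_n(\partial J_n(s))$. Let
$s_n=\sup\{s:D_n(s)\le\delta\}$ and $J_n'=J_n(s_n)$. By Fatou's lemma,
$\mu_n(\Int J_n')\le1+\delta$. Part (ii) then gives
$\mu_n(\partial J_n')\to0$, and hence
\begin{equation}
 \mu_n(J_n'\sd H_0)\longrightarrow\delta.
 \label{hit}
\end{equation}
By Lemma~\ref{types} we may assume that
$\mu_n^{J_n'}\Longrightarrow\gamma_\#\omega$, where
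$\gamma H_0=\lim_nJ_n'=H_0$. The measures $\1_{H_0}\mu_n$ and
$\1_{J_n'}\mu_n$ are thus tight, and by (i) their limit points vanish on
$\partial H_0$. On each compact set, $J_n'\sd H_0$ lies in a shrinking
neighbourhood of $\partial H_0$. Hence $\mu_n(J_n'\sd H_0)\to0$, which
contradicts \eqref{hit}.

(iv) Put $\gamma_n=\beta_n^{-1}\beta_n'$. By (iii) and \eqref{tv},
$\mu_n^{\gamma_nH_0}\Longrightarrow\omega$. Lemma~\ref{types} shows that
$(\gamma_n)$ is relatively compact and that each limit point $\gamma$
satisfies $\gamma_\#\omega=\omega$. Also $\gamma H_0=H_0$, so
$\gamma\in K$.
\end{proof}

\end{document}
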